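\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bxi}{\bar{\xi}}
\allowdisplaybreaks

\begin{document}

\title[Optimal dividends under draw-down Parisian ruin]{Optimal dividends under draw-down Parisian ruin for spectrally negative L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we solve de Finetti's dividend problem for a spectrally negative L\'evy risk process that is ruined once it has spent more than $r\geq0$ consecutive time units below a function $\xi$ of its own running supremum. The function $\xi$ need not be monotone or smooth, and no shape condition is imposed on the L\'evy measure. It is optimal to pay nothing until a second general draw-down time and then to fix a permanent ceiling for the surplus. The value function and the optimal draw-down curve are obtained from the smallest supersolution of a scalar first order equation. As applications, we find closed form solutions for log-convex tails, and show that every barrier strategy can be strictly suboptimal even for Brownian motion.
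\end{abstract}

\maketitle

\section{Introduction}

The dividend problem of de Finetti (1957) asks how a company should pay out its surplus in order to maximize the expected discounted dividends before ruin. For the Cram\'er--Lundberg process Gerber (1969) showed that the answer is a band strategy; see also Azcue and Muler (2005). Avram et al.\ (2007, 2015) studied the problem for spectrally negative L\'evy processes through scale functions. Loeffen (2008), Kyprianou et al.\ (2010) and Loeffen and Renaud (2010) found conditions under which one barrier is optimal, the weakest of these being that the L\'evy measure has a log-convex tail.

Parisian ruin grew out of the options of Chesney et al.\ (1997) and was brought to risk theory by Dassios and Wu (2009). It closes the company only after $r$ consecutive time units of distress. Its fluctuation identities are due to Loeffen et al.\ (2013, 2018) and Czarna and Palmowski (2014). The last paper also gives sufficient conditions for a barrier to be optimal, and Renaud (2019) treats exponential delays. Other default clocks are considered by Bodnariu et al.\ (2026) and Xu et al.\ (2026). In all these models the distress level is fixed.

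A general draw-down time lets this level depend on the previous record of the surplus. Such times were studied by Lehoczky (1977) for diffusions, and by Pistorius (2007), Avram et al.\ (2017) and Li et al.\ (2019) for spectrally negative L\'evy processes. Wang and Zhou (2018) posed de Finetti's problem up to a draw-down time and gave a sufficient condition for a barrier to be optimal. Avram and Goreac (2019) approached a related problem by deterministic control. Wang and Zhou (2019) then combined the draw-down level with a Parisian delay, and computed exit identities, potential measures and moments of barrier dividends.

These identities evaluate given strategies, but they do not say what the company should do. Retaining earnings now moves the distress level, so the state consists of the surplus, its record and the Parisian clock. Moreover, barriers can fail to be optimal already for a constant distress level. To our knowledge the problem has not been solved for a general L\'evy measure and a general draw-down function, with or without delay. This paper gives the solution.

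More precisely, let $g(K)$ be the value of the problem with distress level $0$ in which the surplus starts at $K$ and must be kept at or below $K$. This function does not involve $\xi$, and it is the smallest solution of an equation that runs forward in $K$ (Proposition \ref{p:index}). We prove that it is optimal to pay nothing until a general draw-down time
\[
\tau^*=\inf\{t\geq0:X(t)\leq\eta^*(\bar X(t))\},
\]
and then to adopt $\eta^*(\bar X(\tau^*))$ as a permanent ceiling. The value $F(s)$ of a company standing at its record $s$ is the smallest supersolution of
\[
F'(s)=H(s-\xi(s),F(s))
\]
that lies above $g(s-\xi(s))$. Here $H$ is a minimum of expressions in the scale functions and the values with a ceiling, and the minimizer gives $\eta^*$ (Theorems \ref{t:value} and \ref{t:ode}). For log-convex tails and nondecreasing $\xi$ the solution is a barrier, which depends on the initial record. For Brownian motion and linear decreasing $\xi$ no barrier is optimal.

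Our standing smoothness assumption excludes only processes of bounded variation whose L\'evy measure has atoms. We prove that the time $\tau^*$ is exactly optimal. For the one-dimensional problem that follows $\tau^*$ we determine the value in general, but we exhibit a strategy attaining it only under the condition of Section 5.

The proofs need no smoothness of the value function. A renewal inequality turns the control problem into a stopping problem, and a pathwise comparison shows that the value is stable in $\xi$. That the surplus need never exceed a level at which a dividend was paid is implicit in Gerber's band strategies. The choice of the smallest supersolution is an analogue of the maximality principle of Peskir (1998). Excursions were used to stop the maximum process by Kyprianou and Ott (2014) and Egami and Oryu (2015), and the equation for $g$ has the form of an index as in Gittins (1979).

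Section 2 recalls the scale functions and states the problem. Section 3 treats the problem with a ceiling and the related quantities under the excursion measure. The main results are proved in Section 4 and applied to barrier strategies in Section 5.

\section{Preliminaries on spectrally negative L\'evy processes and the dividend problem}

Let $X$ be a spectrally negative L\'evy process whose paths are not monotone, with its natural filtration under the usual conditions. Write $\mathbb P_x$ for its law when $X(0)=x$, $\sigma$ for its Gaussian coefficient, $\nu$ for the L\'evy measure of the sizes of its downward jumps, and $\psi$ for its Laplace exponent. Fix a discount rate $q>0$ and let $\Phi>0$ solve $\psi(\Phi)=q$. The scale function $W=W^{(q)}$ vanishes on $(-\infty,0)$, is continuous and increasing on $[0,\infty)$, and has Laplace transform $1/(\psi(\theta)-q)$ for $\theta>\Phi$. Put
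\[
\tau_b^+:=\inf\{t\geq0:X(t)>b\},\qquad \tau_a^-:=\inf\{t\geq0:X(t)\leq a\},
\]
with $\inf\emptyset:=\infty$ and $\e^{-q\infty}:=0$. Then $\E_x\e^{-q\tau_b^+}=\e^{-\Phi(b-x)}$ for $x\leq b$.

Fix $r\geq0$. For a process $Y$ define
\[
\kappa(Y):=\inf\{t>r:Y(u)<0\text{ for all }u\in[t-r,t]\},
\]
and let $\kappa_r:=\kappa(X)$. For $r=0$ this is the classical ruin time. Put $\ell:=W$ if $r=0$, and
\[
\ell(y):=\int_0^\infty W(y+z)\frac zr\,\mathbb P_0(X(r)\in\dd z)\quad\text{if }r>0.
\]
By the classical exit identity, and by Czarna and Palmowski (2014) and Loeffen et al.\ (2018),
\begin{equation}\label{exit}
\E_y\big(\e^{-q\tau_K^+};\tau_K^+<\kappa_r\big)=\frac{\ell(y)}{\ell(K)},\qquad 0\leq y\leq K,\ K>0.
\end{equation}
We have $\ell(0)=0$ only if $r=0$ and $X$ has unbounded variation. In that case ruin from $0$ is immediate. For $y<0$ put $p(y):=\E_y(\e^{-q\tau_0^+};\tau_0^+<\kappa_r)$, which is $0$ if $r=0$.

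Let $\xi$ be a continuous function on $[s_0,\infty)$ such that
\[
\bxi(z):=z-\xi(z)>0,\qquad \bxi(z)=O(z)\ \text{ as }z\to\infty.
\]
The company starts from a surplus $x$ and a record $s\geq x\vee s_0$. A strategy is an adapted, nondecreasing, right-continuous process $L$ with $L(0-)=0$. Put
\[
U:=X-L,\qquad S(t):=s\vee\sup_{u\leq t}U(u),\qquad \bar X(t):=s\vee\sup_{u\leq t}X(u).
\]
The company is \emph{solvent} at $t$ if $U(t)\geq\xi(S(t))$, and is in \emph{distress} otherwise. It is ruined at $\kappa:=\kappa(U-\xi(S))$. We call $L$ admissible if $\dd L$ is carried by the times $t\leq\kappa$ at which the company is solvent. Thus dividends neither cause distress nor are paid during it. Write $\kappa_r^\xi$ for $\kappa$ when $L\equiv0$, and $T_M:=\inf\{t\geq0:U(t)>M\}$. As $U$ has no upward jumps, $S$ is continuous, and $U(T_M)=M$ when $x\leq M$ and $T_M<\infty$.

We consider the following quantities. All suprema are over admissible strategies.
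\begin{itemize}
\item[(\textbf{i})] The value of the draw-down Parisian dividend problem,
\[
V(x,s):=\sup_L\E_x\int_{[0,\infty)}\e^{-qt}\,\dd L(t),\qquad F(s):=V(s,s).
\]
\item[(\textbf{ii})] The value with constant distress level $0$ and a reward $c\geq0$ for exceeding $K\geq0$,
\[
w(y;K,c):=\sup_L\E_y\Big(\int_{[0,T_K]}\e^{-qt}\,\dd L(t)+c\,\e^{-qT_K}\one_{\{T_K<\kappa\}}\Big),\qquad y\leq K.
\]
For $y<0$ it equals $p(y)w(0;K,c)$.
\item[(\textbf{iii})] The value with the \emph{ceiling} $K$, above which nothing more is earned,
\[
v_K(y):=w(y;K,0),\qquad g(K):=v_K(K),\qquad G(z):=g(\bxi(z)).
\]
\end{itemize}

We use dynamic programming in two standard forms. First, what remains of an admissible strategy after a stopping time is admissible from the state then reached, with the Parisian clock reset. Hence it earns at most the value of that state. Second, at a solvent stopping time a strategy may be replaced by a nearly optimal one. Restarting at $T_K$ gives, for example,
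\begin{equation}\label{restart}
v_K(y)=w(y;K,g(K)).
\end{equation}
Lowering the distress level cannot decrease any value. Also, $w$ is nondecreasing in $y$, and nondecreasing and $1$-Lipschitz in $c$.

If $x=s$, then at every payment time $L\leq X-\xi(S)\leq\bar X-s+\bxi(S)$, and $S\leq\bar X$. Therefore, with $e$ an exponential variable of rate $\Phi$,
\begin{equation}\label{apriori}
F(s)\leq\frac1\Phi+\E\sup_{s\leq z\leq s+e}\bxi(z)=O(s).
\end{equation}

Throughout, we assume that \emph{$X$ has unbounded variation or $\nu$ has no atoms}. Then $W$, and hence $\ell$, is continuously differentiable on $(0,\infty)$. Moreover $W'(0+)>0$, and $W'/W$ is nonincreasing; see Kuznetsov et al.\ (2012).

\section{The excursion process and the dividend problem with a ceiling}

The process $\bar X$ is a local time at $0$ for $\bar X-X$, and its inverse has drift $W(0)$. Indexed by the level of $\bar X$, the excursions $\varepsilon$ of $\bar X-X$ form a Poisson point process with characteristic measure $n$, stopped at the first infinite excursion; see Bertoin (1996). Let $\zeta$ be the lifetime of $\varepsilon$, and let $\rho_d:=\inf\{t\geq0:\varepsilon(t)\geq d\}$. On $\{\rho_d<\zeta\}$ the excursion moves like $-X$ from time $\rho_d$ until it returns to $0$. Let $\mathcal E_K$ be the set of excursions that stay above $K$ throughout a time interval longer than $r$. Define
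\begin{align*}
\lambda(K)&:=qW(0)+n\big(1-\e^{-q\zeta}\one_{\mathcal E_K^c}\big),&&K\geq0,\\
\lambda_0(d)&:=qW(0)+n\big(1-\e^{-q\zeta}\one_{\{\rho_d\geq\zeta\}}\big),&&d>0.
\end{align*}
Both functions are nonincreasing and at least $\Phi$. By monotone convergence, $\lambda(0)=\lambda(0+)\in(0,\infty]$.

By the exponential formula, the left side of \eqref{exit} is $\exp(-\int_y^K\lambda)$. Together with the case $r=0$, this gives
\[
\lambda=\ell'/\ell,\qquad\lambda_0=W'/W\qquad\text{on }(0,\infty);
\]
compare Corollary 3.1 of Wang and Zhou (2019). It follows that $m:=\inf_{y>0}\ell'(y)>0$. The barrier strategy at $K$, started from $K$, pays $\bar X-K$ until the first excursion in $\mathcal E_K$. Its value is therefore $\int_0^\infty\e^{-\lambda(K)z}\dd z=1/\lambda(K)$.

Call a bounded Borel function $\varphi\geq0$ \emph{excessive} on $[0,K]$ if
\[
\E_y\big(\e^{-q\rho}\varphi(X(\rho));\ \rho\leq\tau_K^+\wedge\kappa_r,\ X(\rho)\geq0\big)\leq\varphi(y)
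\]
for all $y\in[0,K]$ and all stopping times $\rho$. Nonnegative constants are excessive, and so is $\ell$ by \eqref{exit}. Say that $\varphi$ has \emph{slope at least one} if $\varphi(y)-y$ is nondecreasing.

We begin with a verification result that requires no derivatives.

\begin{prop}\label{p:verif}
Let $K<K'$. If $\varphi$ is excessive on $[0,K']$, has slope at least one there, and $\varphi(K)\geq c$, then $w(\cdot;K,c)\leq\varphi$ on $[0,K]$. In particular,
\begin{equation}\label{bound}
w(y;K,c)\leq\Big(\frac{\ell(K)}m+c\Big)\frac{\ell(y)}{\ell(K)},\qquad0\leq y\leq K,\ K>0.
\end{equation}
\end{prop}

\begin{proof}
Fix an admissible $L$ and $0<\delta<K'-K$. For $j\geq1$ let $\theta_j:=\inf\{t:L(t)>j\delta\}$, and put
\[
\tilde L(t):=\delta\,\#\{j:\theta_j\leq t\},\qquad\tilde U:=X-\tilde L.
\]
Then $\tilde L\leq L\leq\tilde L+\delta$. If $\theta_j<\infty$, then $\dd L$ has an atom at $\theta_j$ or charges every right neighbourhood of it. Hence $\theta_j\leq\kappa$, and $U(\theta_j)\geq0$ by right continuity. Up to $T_K$ we have $U\leq\tilde U<K'$, and $\tilde U$ is not ruined before $U$.

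Between payments $\tilde U$ moves like $X$, so the expected discounted value of $\varphi(\tilde U)$ does not increase. At a payment $\varphi(\tilde U)$ falls by at least the amount paid. Summing over the payments gives
\[
\E_y\Big(\int_{[0,T_K]}\e^{-qt}\dd\tilde L(t)+\e^{-qT_K}\varphi(\tilde U(T_K))\one_{\{T_K<\kappa\}}\Big)\leq\varphi(y).
\]
Here $\varphi(\tilde U(T_K))\geq c$. By integration by parts, replacing $\tilde L$ with $L$ adds at most $\delta$ to the integral. Let $\delta\downarrow0$. For \eqref{bound}, take $\varphi$ to be its right side.
\end{proof}

The next result shows that the value is stable under a change of the draw-down function. It is the only place where two controlled records have to be compared.

\begin{prop}\label{p:stable}
Let $s\leq M$, and let $\xi_1,\xi_2$ be Borel functions on $[s,M]$ with
\[
0\leq\xi_2-\xi_1\leq\delta,\qquad\bxi_2\geq0,\qquad0<\bxi_1\leq R.
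\]
Let $V_i$ be the value from $(s,s)$ for the function $\xi_i$, when dividends are counted only until $T_M$. With $C:=\ell(R)/m+R+1/\Phi$, we have
\[
0\leq V_1-V_2\leq2\delta+\frac C\Phi\sup_{s\leq z\leq M}\big[\lambda(\bxi_2(z))-\lambda(\bxi_1(z))\big].
\]
\end{prop}

\begin{proof}
We may assume that the supremum is finite. Let $L$ be admissible for $\xi_1$, with surplus $U$, record $S$ and ruin time $\kappa$. We work up to time $T_M$.

\emph{Step 1: a strategy for $\xi_2$.} Put $L^0:=\bar X-S$. Since $S\geq\bar X-L$, we have $L^0\leq L$. If $t<t'$ and $S(t')>S(t)$, then
\[
S(t')\leq\bar X(t')-L(t)\leq\bar X(t')-\bar X(t)+S(t).
\]
So $L^0$ is nondecreasing, and both $S$ and $L^0$ are constant during each excursion of $\bar X-X$. Define
\[
U^0:=X-L^0=S-(\bar X-X),\qquad\kappa^0:=\kappa(U^0-\xi_2(S)),
\]
and
\[
L':=(L-\delta)\vee L^0,\qquad U':=X-L'=(U+\delta)\wedge U^0.
\]
As $U\leq U'\leq S$, the record of $U'$ is again $S$. We have
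\[
\dd L'\leq\one_{\{U'=U+\delta\}}\dd L+\one_{\{U'=U^0\}}\dd L^0.
\]
The first term is carried by times at which $U'\geq\xi_1(S)+\delta$, and the second by times at which $U'=S$. Hence $L'$ pays only when $U'\geq\xi_2(S)$.

In particular $L'$ is constant on any interval of distress of $U'$. One of $L-\delta$ and $L^0$ equals $L'$ at the start of that interval, and by monotonicity it equals $L'$ throughout. So either $U<\xi_1(S)$ on the whole interval, or $U^0<\xi_2(S)$ on the whole interval. Consequently $U'$ is not ruined before $\kappa\wedge\kappa^0$. Thus $L'$, stopped at $\theta:=\kappa\wedge\kappa^0\wedge T_M$, is admissible for $\xi_2$. Since $L-L'\leq\delta$,
\[
\E_s\int_{[0,\theta]}\e^{-qt}\dd L(t)\leq V_2+\delta.
\]

\emph{Step 2: the dividends after $\theta$.} These vanish unless $\kappa^0<\kappa\wedge T_M$. On that event put $z:=S(\kappa^0)$. The current excursion of $\bar X-X$ belongs to $\mathcal E_{\bxi_2(z)}$. Let $D$ be its right end point, and let $\theta'$ be the first time at or after $\kappa^0$ at which $U^0=\xi_2(z)$.

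At a payment time in $(\kappa^0,\theta']$ we have $L-L^0=U^0-U\leq\delta$. Since $L^0$ is constant there and $L(\kappa^0)\geq L^0(\kappa^0)$, at most $\delta$ is paid in this interval.

Payments after $\theta'$ require $\theta'<\kappa$. As $U\leq U^0$, the excursion has then not stayed above $\bxi_1(z)$ for longer than $r$ before $\theta'$. Also
\[
U(\theta')-\xi_1(z)\leq y:=\bxi_1(z)-\bxi_2(z).
\]
By the argument for \eqref{apriori}, the value at any record is at most $R+1/\Phi$. Hence, by \eqref{bound} and \eqref{exit}, the expected discounted payments after $\theta'$, given $\mathcal F_{\theta'}$, are at most
\[
C\e^{-q\theta'}\frac{\ell(y)}{\ell(\bxi_1(z))}
=C\,\E_s\big(\e^{-qD};\text{ the excursion is not in }\mathcal E_{\bxi_1(z)}\,\big|\,\mathcal F_{\theta'}\big).
\]
Bound the expectation of this by the sum over all excursions that lie in $\mathcal E_{\bxi_2(S)}\setminus\mathcal E_{\bxi_1(S)}$. The process $S$ is predictable, and
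\[
n(\e^{-q\zeta};\mathcal E_{K_2}\setminus\mathcal E_{K_1})=\lambda(K_2)-\lambda(K_1),\qquad K_2\leq K_1.
\]
The compensation formula therefore gives the bound
\[
C\,\E_s\int_0^{T_M}\e^{-qt}\big[\lambda(\bxi_2(S(t)))-\lambda(\bxi_1(S(t)))\big]\dd\bar X(t).
\]
Since $\E_s\int_0^\infty\e^{-qt}\dd\bar X(t)=1/\Phi$, the proof is complete.
\end{proof}

\begin{cor}\label{c:cont}
The function $g$ is continuous and nondecreasing on $[0,\infty)$.
\end{cor}

\begin{proof}
Take $s=M=K$, $\xi_1=-\delta$ and $\xi_2=0$ in Proposition \ref{p:stable}. Then $V_1=g(K+\delta)$ and $V_2=g(K)$. This proves the claim, except for continuity at $0$ when $\lambda(0)=\infty$.

In that case, note that a strategy with ceiling $K$, started from $K$, is ruined no later than the barrier strategy at $K$. At its payment times it has paid at most $K$ more than that strategy. So $g(K)\leq K+1/\lambda(K)\to0$ as $K\downarrow0$.
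\end{proof}

For $0\leq y<z$, a stopping time $\rho$ and a Borel function $f\geq0$, put
\begin{align*}
A_f(y,z,\rho)&:=\E_y\big(\e^{-q\rho}f(X(\rho));\ \rho<\tau_z^+,\ \rho\leq\kappa_r,\ X(\rho)\geq0\big),\\
B(y,z,\rho)&:=\E_y\big(\e^{-q\tau_z^+};\ \tau_z^+\leq\rho,\ \tau_z^+<\kappa_r\big)<1.
\end{align*}
The following result determines $g$ and turns the control problem (\textbf{ii}) into a stopping problem.

\begin{prop}\label{p:index}
\emph{(a)} On $(0,\infty)$, $g$ is the smallest of the Borel functions $f:[0,\infty)\to[0,\infty)$ that satisfy
\begin{equation}\label{index}
f(z)\geq\sup_{0\leq y<z}\ \sup_\rho\ \frac{z-y+A_f(y,z,\rho)}{1-B(y,z,\rho)},\qquad z>0.
\end{equation}
For $f=g$ equality holds.

\emph{(b)} Let $K>0$ and $c\geq g(K)$. Then $w(K;K,c)=c$ and
\[
w(y;K,c)=\sup_\rho\{A_g(y,K,\rho)+cB(y,K,\rho)\},\qquad0\leq y<K.
\]
This function is excessive on $[0,K]$, dominates $g$, and is jointly continuous on $\{0\leq y\leq K,\ K>0,\ c\geq g(K)\}$.
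\end{prop}

\begin{proof}
\emph{Step 1: the stopping value.} Let $f$ satisfy \eqref{index}. Taking $\rho=0$ shows that $f$ is nondecreasing. For $c\geq f(K)$ define $u=u_f(\cdot;K,c)$ by $u(K):=c$ and
\[
u(y):=\sup_\rho\{A_f(y,K,\rho)+cB(y,K,\rho)\},\qquad0\leq y<K.
\]
Then $f\leq u\leq c$. For $y<z\leq K$, the Markov property at $\tau_z^+$ gives
\begin{equation}\label{flow}
u(y)=\sup_\rho\{A_f(y,z,\rho)+u(z)B(y,z,\rho)\}=u_f(y;z,u(z)).
\end{equation}
By \eqref{index},
\[
z-y+A_f\leq(1-B)f(z)\leq(1-B)u(z).
\]
Inserting this into \eqref{flow} yields $u(y)\leq u(z)-(z-y)$. So $u$ has slope at least one. Taking $\rho=\infty$ in \eqref{flow} gives
\begin{equation}\label{ratio}
u(z)\ell(y)/\ell(z)\leq u(y)\leq u(z).
\end{equation}

To see that $u$ is excessive, let $\rho$ be a stopping time as in the definition. At $\rho$, wait until $X$ passes the next point of a finite grid in $[0,K]$ that contains $K$. Then use a nearly optimal stopping time for that point. By \eqref{exit} and the monotonicity of $u$, this earns $u(X(\rho))$ in the limit as the mesh tends to $0$. The only exception is $X(\rho)=0=\ell(0)$. There $u(0)=f(0)$, and we stop at once.

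\emph{Step 2: proof of \emph{(a)}.} Start from $z$ with ceiling $z$. Pay $z-y$, and wait until $\rho\wedge\tau_z^+$. If $\rho$ comes first, continue nearly optimally with ceiling $X(\rho)$. Otherwise continue nearly optimally with ceiling $z$. By Corollary \ref{c:cont} we may first pay $X(\rho)$ down to a fine grid, so only finitely many continuations are needed. Hence $g(z)\geq z-y+A_g+Bg(z)$, which is \eqref{index}.

If $f$ is any solution and $K'<K$, Step 1 and Proposition \ref{p:verif} give
\[
g(K')\leq u_f(K';K,f(K))\leq f(K).
\]
Letting $K'\uparrow K$ shows that $g(K)\leq f(K)$. If \eqref{index} were strict for $g$ at some $z$, lowering the single value $g(z)$ slightly would produce a smaller solution. So equality holds.

\emph{Step 3: proof of \emph{(b)}.} The strategies of Step 2 show that $w\geq u_g$. Conversely, put
\[
c_\delta:=\max\{g(K+\delta),\,c\,\ell(K+\delta)/\ell(K)\},\qquad\varphi:=u_g(\cdot;K+\delta,c_\delta).
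\]
By \eqref{ratio}, $c\leq\varphi(K)\leq c_\delta$. Proposition \ref{p:verif} and \eqref{flow} then give
\[
w(y;K,c)\leq\varphi(y)\leq u_g(y;K,c)+c_\delta-c.
\]
By Corollary \ref{c:cont}, $c_\delta\to c$ as $\delta\downarrow0$. Thus $w=u_g$.

Continuity in $y$ follows from \eqref{ratio}, and at $y=0$ from \eqref{bound} if $\ell(0)=0$. By \eqref{flow} and \eqref{ratio}, a small change of $K$ amounts to a small change of $c$. Since $w$ is $1$-Lipschitz in $c$, joint continuity follows.
\end{proof}

By \eqref{restart}, $v_a(y)$ is jointly continuous on $\{0\leq y\leq a\}$. At $a=0$ this holds because $g(0)\leq v_a(y)\leq g(a)$.

For $K>0$ let $\mathcal A(K):=\{-\infty\}\cup[0,K)$. For $a\in\mathcal A(K)$ and $y\leq K$ define
\[
J_a(y;K,c):=\E_y\big(\e^{-q\tau_a^-}v_a(X(\tau_a^-));\tau_a^-<\tau_K^+\big)
+c\,\E_y\big(\e^{-q\tau_K^+};\tau_K^+<\tau_a^-\wedge\kappa_r\big),
\]
where the first term is $0$ for $a=-\infty$. This is the value of paying nothing until the surplus falls to $a$ or below, and adopting the ceiling $a$ at that time. By joint continuity, rounding to a grid again provides measurable nearly optimal continuations. Hence $J_a\leq w$. For $c\geq g(K)$ put
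\[
a(K,c):=\max\{y\in[0,K]:w(y;K,c)=g(y)\},\qquad\max\emptyset:=-\infty.
\]
We next show that one threshold is enough, whatever the shape of $g$.

\begin{prop}\label{p:threshold}
If $K>0$ and $c>g(K)$, then $a(K,c)\in\mathcal A(K)$ and
\[
w(y;K,c)=J_{a(K,c)}(y;K,c),\qquad y\leq K.
\]
The function $a(K,c)$ is upper semicontinuous. In particular, $K-a(K,c)$ is bounded away from $0$ on compact subsets of $\{K>0,\ c>g(K)\}$.
\end{prop}

\begin{proof}
Upper semicontinuity follows from the continuity of $w$ and $g$. Write $a=a(K,c)$ and $w(y)=w(y;K,c)$. Since $w(K)=c>g(K)$, we have $a<K$.

Suppose first that $a\geq0$. By \eqref{flow} and \eqref{restart}, $w=v_a$ on $(-\infty,a]$. Let $a<a'<y<K$, and put
\[
\beta:=\min_{[a',K]}(w-g)>0,\qquad\theta:=\tau_{a'}^-\wedge\tau_K^+.
\]
We use a standard argument of optimal stopping. Let $\rho$ be $\epsilon$-optimal in Proposition \ref{p:index}(b). On $\{\rho<\theta\}$ the reward is at most $w(X(\rho))-\beta$, and $w$ is excessive. Therefore
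\[
\beta\,\E_y(\e^{-q\rho};\rho<\theta)\leq\epsilon.
\]
The Markov property at $\theta$ now gives
\[
w(y)-\epsilon\leq g(K)\epsilon/\beta+\E_y\big(\e^{-q\theta}w(X(\theta))\big).
\]
Let $\epsilon\downarrow0$ and then $a'\downarrow a$. By quasi-left-continuity, $\tau_{a'}^-\uparrow\tau_a^-$. When $\tau_a^-<\infty$, either these times are eventually equal, or $X(\tau_{a'}^-)\to a=X(\tau_a^-)$ from above. As $w$ is continuous on $[0,K]$, we obtain $w(y)\leq J_a(y;K,c)$.

If $a=-\infty$, then $w-g$ is bounded away from $0$ on $[0,K]$. The same argument shows that $A_g(y,K,\rho)\to0$ along $\epsilon$-optimal times. Hence $w(y)\leq c\,\ell(y)/\ell(K)=J_{-\infty}(y;K,c)$.
\end{proof}

We now pass to the excursion measure. For $0\leq a<K$ and $d=K-a$, define
\[
h(a,K):=\frac{W'(d)}{W(d)},\qquad
\Psi(a,K):=n\big(\e^{-q\rho_d}v_a(K-\varepsilon(\rho_d));\rho_d<\zeta\big).
\]
Put $h(-\infty,K):=\lambda(K)$ and $\Psi(-\infty,K):=0$. Since $v_a\leq g(K)$ and $n(\rho_d<\zeta)\leq\lambda_0(d)$,
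\begin{equation}\label{psibound}
0\leq\Psi(a,K)\leq g(K)h(a,K).
\end{equation}
Finally, let
\begin{equation}\label{H}
H(K,c):=\inf_{a\in\mathcal A(K)}\{c\,h(a,K)-\Psi(a,K)\},\qquad K>0,\ c\geq g(K).
\end{equation}

\begin{rem}
By the draw-down identities of Mijatovi\'c and Pistorius (2012), for $0\leq a<K$,
\begin{align*}
\Psi(a,K)={}&\int_{[0,d)}\big(W(\dd y)-h(a,K)W(y)\dd y\big)\int_{[d-y,\infty)}v_a(K-y-u)\,\nu(\dd u)\\
&+\frac{\sigma^2}2\Big(\frac{W'(d)^2}{W(d)}-W''(d)\Big)g(a).
\end{align*}
Here $W(\dd y)$ has an atom $W(0)$ at $0$, and the last term is absent if $\sigma=0$. Our proofs do not use this expression.
\end{rem}

The last result of this section identifies the minimizer in \eqref{H}.

\begin{prop}\label{p:H}
For $c>g(K)$ the infimum in \eqref{H} is attained at $a(K,c)$. The function $H$ is Borel, satisfies $0\leq H\leq c\lambda(K)$, and is continuous and nondecreasing in $c$. On $\{c>g(K)\}$ it is locally Lipschitz in $c$, locally uniformly in $K$.
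\end{prop}

\begin{proof}
Let $a\in\mathcal A(K)$ and $0<d<K\wedge(K-a)$. Let $N$ be the event $\{\rho_{K-a}\geq\zeta\}$ if $a\geq0$, and $\mathcal E_K^c$ if $a=-\infty$. It contains $\{\rho_d\geq\zeta\}$, so
\[
h(a,K)=\lambda_0(d)-n(\e^{-q\zeta};\rho_d<\zeta,\ N).
\]
By the Markov property under $n$ at $\rho_d$,
\[
c\,h(a,K)-\Psi(a,K)=c\lambda_0(d)-n\big(\e^{-q\rho_d}J_a(K-\varepsilon(\rho_d);K,c);\rho_d<\zeta\big).
\]
Apply this with the same $d$ to $a$ and to $a(K,c)$. Since $J_a\leq w=J_{a(K,c)}$, the first claim follows.

The bounds come from \eqref{psibound} and the choice $a=-\infty$. As an infimum of increasing affine functions, $H(K,\cdot)$ is concave, nondecreasing and upper semicontinuous. It is therefore continuous on $[g(K),\infty)$. For $c>g(K)$ it has the supergradient $h(a(K,c),K)$, which is locally bounded by Proposition \ref{p:threshold}. Measurability follows from the first claim and the continuity in $c$.
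\end{proof}

\section{Main results}

A \emph{rule} on $[s,b]$ is a Borel function $\alpha$ with $\alpha(z)\in\mathcal A(\bxi(z))$ and $\inf(\bxi-\alpha)>0$. For a rule $\alpha$ and $c\geq0$, put
\begin{align*}
E_\alpha(s,z)&:=\exp\Big(-\int_s^zh(\alpha(u),\bxi(u))\,\dd u\Big),\\
I_{s,b}(\alpha,c)&:=\int_s^bE_\alpha(s,z)\Psi(\alpha(z),\bxi(z))\,\dd z+E_\alpha(s,b)\,c.
\end{align*}
These quantities have the following meaning. Let $\eta:=\xi+\alpha$ and $\tau_\eta:=\inf\{t\geq0:X(t)\leq\eta(\bar X(t))\}$. An excursion at level $z$ ends the waiting if it reaches depth $\bxi(z)-\alpha(z)$ or, when $\alpha(z)=-\infty$, if it belongs to $\mathcal E_{\bxi(z)}$. The exponential and compensation formulas give
\begin{align}
E_\alpha(s,b)&=\E_s\big(\e^{-q\tau_b^+};\tau_b^+<\tau_\eta\wedge\kappa_r^\xi\big),\label{prob1}\\
I_{s,b}(\alpha,0)&=\E_s\Big(\e^{-q\tau_\eta}v_{\alpha(\bar X(\tau_\eta))}\big(X(\tau_\eta)-\xi(\bar X(\tau_\eta))\big);\tau_\eta<\tau_b^+,\ \tau_\eta\leq\kappa_r^\xi\Big).\label{prob2}
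\end{align}

Our first theorem reduces the dividend problem to a deterministic problem in one variable.

\begin{thm}\label{t:value}
For $s\geq s_0$,
\begin{equation}\label{variational}
F(s)=\sup_{b\geq s}\ \sup_\alpha\ I_{s,b}(\alpha,G(b)),
\end{equation}
where $\alpha$ ranges over the rules on $[s,b]$. For $x\leq s$,
\begin{equation}\label{offdiag}
V(x,s)=w\big(x-\xi(s);\bxi(s),F(s)\big).
\end{equation}
\end{thm}

\begin{proof}
Until $T_s$ the distress level is the constant $\xi(s)$. So \eqref{offdiag} is dynamic programming at $T_s$.

Denote the right side of \eqref{variational} by $\hat F(s)$. Taking $b=s$ and concatenating rules gives
\begin{equation}\label{concat}
\hat F\geq G,\qquad\hat F(s)\geq I_{s,b}(\alpha,\hat F(b)).
\end{equation}

\emph{Lower bound.} Pay nothing until $\tau_\eta\wedge\tau_b^+$. Then adopt the ceiling $\eta(\bar X(\tau_\eta))$ if $\tau_\eta$ comes first, and the ceiling $b$ otherwise. The ceiling does not exceed the record, so the distress level stays constant from then on. Continue nearly optimally in the problem with that ceiling. By \eqref{prob1} and \eqref{prob2} we obtain $F(s)\geq I_{s,b}(\alpha,G(b))$. Hence $F\geq\hat F$.

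\emph{Upper bound.} Fix $M>s$ and a partition $s=z_0<\dots<z_N=M$. Let $\xi_i:=\max_{[z_i,z_{i+1}]}\xi$. Let $\tilde\xi\geq\xi$ be the step function equal to $\xi_i$ on $(z_i,z_{i+1}]$ and to $\xi_0$ at $z_0$. If the mesh is small, then
\[
y_i:=z_i-\xi_i>0,\qquad K_i:=z_{i+1}-\xi_i>y_i.
\]
Define $c_N:=0$ and, backwards,
\[
c_i:=w\big(y_i;K_i,c_{i+1}\vee g(K_i)\big).
\]
By dynamic programming at the times $T_{z_i}$, the value for $\tilde\xi$ with dividends counted until $T_M$ is at most $c_0$. We claim that $c_i\leq\hat F(z_i)$ for all $i$.

This is clear for $i=N$. Assume it for $i+1$, and put $\omega:=w(\cdot;K_i,c_{i+1}\vee g(K_i))$. Since $\xi\leq\xi_i$ on $[z_i,z_{i+1}]$,
\[
g(y)\leq G(\xi_i+y)\leq\hat F(\xi_i+y),\qquad y_i\leq y\leq K_i.
\]
If $\omega(y_i)=g(y_i)$, the claim follows. Otherwise, given $\epsilon>0$, there is $y'\in(y_i,K_i]$ such that
\[
\omega>g\ \text{ on }[y_i,y'],\qquad\omega(y')\leq\hat F(\xi_i+y')+\epsilon.
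\]
Indeed, if $\omega>g$ on all of $[y_i,K_i]$, take $y'=K_i$, where $\omega(K_i)=c_{i+1}$. If not, take $y'$ slightly below the first point of $[y_i,K_i]$ at which $\omega=g$.

By \eqref{flow} and Proposition \ref{p:threshold}, $c_i=J_a(y_i;y',\omega(y'))$ for some $a\in\mathcal A(y_i)$. On $[z_i,\xi_i+y']$ take the rule $\alpha(z):=\xi_i+a-\xi(z)$, whose curve $\eta$ is the constant $\xi_i+a$. Compare $J_a$ with \eqref{prob1} and \eqref{prob2}. The threshold and the ceiling are the same, while the distress level $\xi$ is at most $\xi_i$. Hence, using \eqref{concat},
\[
c_i\leq I_{z_i,\xi_i+y'}(\alpha,\omega(y'))\leq\hat F(z_i)+\epsilon.
\]
This proves the claim.

Now let the mesh tend to $0$. Then $\tilde\xi\to\xi$ uniformly, and $\lambda$ is uniformly continuous on compact subsets of $(0,\infty)$. By Proposition \ref{p:stable}, the value for $\xi$ with dividends counted until $T_M$ is at most $\hat F(s)$. Since $T_M\geq\tau_M^+$,
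\[
F(s)\leq\hat F(s)+\e^{-\Phi(M-s)}F(M).
\]
Let $M\to\infty$ and use \eqref{apriori}.
\end{proof}

Call a continuous function $f\geq G$ on an interval a \emph{supersolution} if
\[
z\mapsto f(z)-\int^zH(\bxi(u),f(u))\,\dd u
\]
is nonincreasing. The following theorem characterizes the value function and gives the optimal policy.

\begin{thm}\label{t:ode}
\emph{(a)} $F$ is the smallest supersolution on $[s_0,\infty)$.

\emph{(b)} On the open set $\{F>G\}$, $F$ is locally absolutely continuous and
\[
F'(z)=H(\bxi(z),F(z))\quad\text{almost everywhere.}
\]

\emph{(c)} Put
\[
\alpha^*(z):=a(\bxi(z),F(z)),\qquad\eta^*:=\xi+\alpha^*,\qquad\tau^*:=\tau_{\eta^*},
\]
so that $\eta^*(z)=z$ exactly when $F(z)=G(z)$. Then, for all $x\leq s$,
\[
V(x,s)=\E_x\Big(\e^{-q\tau^*}v_{\alpha^*(\bar X(\tau^*))}\big(X(\tau^*)-\xi(\bar X(\tau^*))\big);\ \tau^*\leq\kappa_r^\xi\Big).
\]
That is, it is optimal to pay nothing before the draw-down time $\tau^*$, and to adopt the permanent ceiling $\eta^*(\bar X(\tau^*))$ at that time.
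\end{thm}

\begin{proof}
\emph{Continuity.} By \eqref{psibound}, $I_{s,b}(\alpha,c)\leq c\vee\max_{[s,b]}G$. A rule in \eqref{variational} either ends before a given level $b>s$ or passes it. Together with \eqref{concat} for $\alpha\equiv-\infty$, this gives
\[
F(b)\exp\Big(-\int_s^b\lambda(\bxi(z))\dd z\Big)\leq F(s)\leq F(b)\vee\max_{[s,b]}G.
\]
As $G$ is continuous and $F\geq G$ is locally bounded, $F$ is continuous.

\emph{Proof of \emph{(a)}.} Let $f$ be a supersolution on $[s,b]$, and let $\alpha$ be a rule. By \eqref{H},
\[
\dd f\leq\big(f\,h(\alpha,\bxi)-\Psi(\alpha,\bxi)\big)\dd z.
\]
Multiplying by $E_\alpha(s,z)$ and integrating gives
\begin{equation}\label{compare}
f(s)\geq I_{s,b}(\alpha,f(b)).
\end{equation}
By \eqref{variational}, every supersolution on $[s_0,\infty)$ therefore dominates $F$.

Next, $\alpha_\epsilon(z):=a(\bxi(z),F(z)+\epsilon)$ is a rule on every compact interval, by Proposition \ref{p:threshold}. By \eqref{concat}, $b\mapsto I_{s,b}(\alpha_\epsilon,F(b))$ is nonincreasing. Using Proposition \ref{p:H}, we get
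\[
\dd F\leq\big(F\,h(\alpha_\epsilon,\bxi)-\Psi(\alpha_\epsilon,\bxi)\big)\dd z\leq H(\bxi,F+\epsilon)\,\dd z.
\]
Letting $\epsilon\downarrow0$ shows that $F$ is a supersolution.

\emph{Proof of \emph{(b)}.} Let $F(b)>G(b)$. By Proposition \ref{p:H} and Carath\'eodory's theorem, the equation
\[
f'=H(\bxi,f),\qquad f(b)=F(b),
\]
has a solution $f>G$ on some interval $[s,b]$. Its length can be chosen locally uniformly in $b$.

Let $z\in[s,b]$. By \eqref{compare}, a rule started at $z$ earns at most $f(z)$. This holds if it ends before $b$, because $f\geq G$. It also holds if it passes $b$, because $f(b)=F(b)$. So $F(z)\leq f(z)$.

For the rule $\alpha=a(\bxi,f)$, equality holds in \eqref{compare} by Proposition \ref{p:H}. Hence $f(z)=I_{z,b}(\alpha,F(b))\leq F(z)$. Thus $F=f$ on $[s,b]$.

\emph{Proof of \emph{(c)}.} Suppose first that $x=s$, and let $b_s:=\inf\{z\geq s:F(z)=G(z)\}$. If $b_s=s$, then $\tau^*=0$ and both sides equal $G(s)$. Otherwise $\alpha^*$ is a rule on $[s,b]$ for each $b\in(s,b_s)$. By (b) and Proposition \ref{p:H},
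\[
F(s)=I_{s,b}(\alpha^*,0)+E_{\alpha^*}(s,b)F(b).
\]
Let $b\uparrow b_s$ and use \eqref{prob1} and \eqref{prob2}. The first term increases to the contribution of the event $\{\tau^*<\tau_{b_s}^+\}$.

If $b_s=\infty$, the second term is at most $\e^{-\Phi(b-s)}F(b)$, which tends to $0$. If $b_s<\infty$, then $\tau_b^+\uparrow\tau_{b_s}^+$ almost surely and $F(b)\to G(b_s)$. The second term then tends to the contribution of the event $\{\tau^*=\tau_{b_s}^+\}$, on which the ceiling is $b_s$. This proves the formula for $x=s$.

Now let $x<s$. If $F(s)=G(s)$, then $\tau^*=0$, and $V(x,s)=v_{\bxi(s)}(x-\xi(s))$ by \eqref{offdiag} and \eqref{restart}. If $F(s)>G(s)$, then \eqref{offdiag} and Proposition \ref{p:threshold} give
\[
V(x,s)=J_{\alpha^*(s)}\big(x-\xi(s);\bxi(s),F(s)\big).
\]
The Markov property at $\tau_s^+$ and the case $x=s$ complete the proof.
\end{proof}

\begin{rem}
The functions $g$, $v_a$, $H$ and $a(K,c)$ depend only on $X$, $q$ and $r$. They are computed once, from Proposition \ref{p:index} and \eqref{H}. Each draw-down function then requires only the scalar problem in Theorem \ref{t:ode}.
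\end{rem}

\begin{rem}
Suppose that $\xi$ is absolutely continuous with $0\leq\xi'<1$. Then $U-\xi(S)$ is the surplus of a company that pays the fraction $\xi'(S)$ of its retained record gains as tax. This is a loss-carry-forward tax as in Albrecher and Hipp (2007), levied here on the surplus after dividends. The two theorems therefore also solve the dividend problem in that model, with classical or Parisian ruin at $0$.
\end{rem}

\section{Application of the main results to barrier strategies}

In this section we assume that there is $b^*\in[0,\infty)$ such that
\begin{equation}\label{unimodal}
\ell'\text{ is nonincreasing on }(0,b^*]\text{ and nondecreasing on }(b^*,\infty),
\end{equation}
where $\ell'(0):=\ell'(0+)$. This holds for every $r\geq0$ when $y\mapsto\nu(y,\infty)$ is log-convex. Indeed, $W'$ is then log-convex on $(0,\infty)$ by Loeffen and Renaud (2010). For $r>0$, $\ell'$ is a mixture of translates of $W'$, so it is log-convex too. Finally, $\ell'\geq\Phi\ell\to\infty$. The condition also holds for Brownian motion with drift, for which $W'$ is convex.

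We first solve the problem with a ceiling. The comparison in the proof is a version of that in Loeffen (2008).

\begin{cor}\label{c:ceiling}
Under \eqref{unimodal}, the barrier strategy at $K\wedge b^*$ is optimal for the ceiling $K$, and
\[
g(K)=\frac{\ell(K\wedge b^*)}{\ell'(K\wedge b^*)}+(K-b^*)^+.
\]
\end{cor}

\begin{proof}
Let $K<K'\leq b^*$. Then $\ell/\ell'(K')$ is excessive with slope at least one on $[0,K']$. By Proposition \ref{p:verif} and letting $K'\downarrow K$, we get $v_K\leq\ell/\ell'(K)$. The right side is the value of the barrier at $K$.

For $K\geq b^*$, consider the value of the barrier at $b^*$,
\[
\varphi(y):=\ell(y\wedge b^*)/\ell'(b^*)+(y-b^*)^+,
\]
which has slope at least one. For $b>b^*$ put $\varphi_b:=\varphi(b)+(\ell-\ell(b))/\ell'(b)$. Then $\varphi_b'\leq\varphi'$ on $(0,b)$ and $\varphi_b'\geq\varphi'$ on $(b,\infty)$. So $\varphi_b\geq\varphi$, with equality at $b$. Letting also $b\downarrow b^*$, we find that $\varphi=\inf_{b>b^*}\varphi_b$.

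The constant $\varphi_b-\ell/\ell'(b)$ is at least $\varphi(0)-\ell(0)/\ell'(b)\geq0$. Hence each $\varphi_b$ is excessive on every $[0,K']$, and so is $\varphi$. Proposition \ref{p:verif} gives $v_K\leq\varphi$.
\end{proof}

Under \eqref{unimodal}, Theorem \ref{t:ode} thus gives an optimal strategy for every $\xi$. It waits until $\tau^*$ and then uses the barrier at $\xi(z)+(\alpha^*(z)\wedge b^*)$, where $z=\bar X(\tau^*)$. For nondecreasing $\xi$ the solution has a closed form.

\begin{cor}\label{c:monotone}
Assume \eqref{unimodal}, and let $\xi$ be nondecreasing. Then
\begin{equation}\label{closed}
F(s)=\max_{b\geq s}\ \exp\Big(-\int_s^b\frac{\ell'(\bxi(z))}{\ell(\bxi(z))}\,\dd z\Big)\,g(\bxi(b)).
\end{equation}
If $b_s$ is the smallest maximizer, the barrier strategy at $b_s\wedge(\xi(b_s)+b^*)$ is optimal from $(x,s)$ for every $x\leq s$.
\end{cor}

\begin{proof}
Since $\xi$ is nondecreasing, $F(z)$ is at most the value for the constant distress level $\xi(z)$. Letting the ceiling tend to infinity in Corollary \ref{c:ceiling}, and using \eqref{apriori}, we see that this value is $\varphi(\bxi(z))$. So $F(z)=G(z)$ whenever $\bxi(z)\geq b^*$.

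Suppose that $c:=F(z)>G(z)$. Then $K:=\bxi(z)<b^*$, and for $0<y\leq K$,
\[
w(y;K,c)\geq c\,\frac{\ell(y)}{\ell(K)}>\frac{\ell(y)}{\ell'(K)}\geq\frac{\ell(y)}{\ell'(y)}=g(y).
\]
If $\ell(0)>0$, the same holds at $y=0$, so $\alpha^*(z)=-\infty$. If $\ell(0)=0$, then $\alpha^*(z)=0$. In that case $r=0$ and $v_0=0$, so the threshold $0$ is equivalent to $-\infty$.

By Theorem \ref{t:ode}(b), $F'=\lambda(\bxi)F$ on $\{F>G\}$. Let $b$ be the first point at or after $s$ where $F=G$. It is finite, since otherwise $0<F(s)\leq\e^{-\Phi(z-s)}F(z)\to0$. So $F(s)$ equals the expression in \eqref{closed} at $b$. By \eqref{concat} that expression is at most $F(s)$ everywhere, and it is strictly smaller at points before $b$. Hence $b=b_s$.

If $b_s>s$, then $\bxi(b_s)\leq b^*$ by continuity. The last claim now follows from Theorem \ref{t:ode}(c) and Corollary \ref{c:ceiling}.
\end{proof}

For linear draw-down functions we obtain an analogue of the classical rule of minimizing $W'$.

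\begin{cor}\label{c:linear}
Assume \eqref{unimodal}. Let $\xi(z)=kz-d$ with $0\leq k<1$, and put $\beta:=1/(1-k)$. If $0<\bxi(s)<b^*$, then
\[
F(s)=\frac{\beta\,\ell(\bxi(s))^\beta}{\min_{\bxi(s)\leq K\leq b^*}(\ell^\beta)'(K)}.
\]
A barrier $b$ for which $K=\bxi(b)$ attains the minimum is optimal.
\end{cor}

\begin{proof}
With $K=\bxi(b)\leq b^*$, the expression in \eqref{closed} is
\[
\Big(\frac{\ell(\bxi(s))}{\ell(K)}\Big)^\beta\frac{\ell(K)}{\ell'(K)}=\frac{\beta\,\ell(\bxi(s))^\beta}{(\ell^\beta)'(K)}.
\]
By the previous proof, its smallest maximizer satisfies $K\leq b^*$.
\end{proof}

The last two remarks concern Brownian motion with positive drift, with $r=0$ and $\xi(z)=kz-d$. Here $b^*>0$, and for $k=0$ one barrier is optimal from every initial capital. Neither remark has a counterpart in that classical case.

\begin{rem}
Let $0<k<1$. The function $(W^\beta)'$ tends to $0$ at $0$, is strictly increasing near $0$, and is bounded away from $0$ on each $[\delta,\infty)$. So if $\bxi(s)$ is small, the optimal barrier is $s$ itself, and every higher barrier is strictly worse. In particular, no fixed barrier is optimal for all initial capitals.

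On the other hand, $(W^\beta)'(b^*/2)>(W^\beta)'(b^*)$ for small $k$. A company with $\bxi(s)=b^*/2$ then does retain its earnings. The draw-down rule stops the poorest companies from growing, while richer ones still grow.
\end{rem}

\begin{rem}
Let $k<0$, so that new records are rewarded. By Corollary \ref{c:ceiling}, $g$ is continuously differentiable on $(0,\infty)$ with $g'\geq1$. From $(z,z)$, with $K=\bxi(z)$, wait until $X$ leaves $(z-\delta,z+\delta)$, and take the current surplus as ceiling. This earns $g(K+(1-k)\delta)$ at the upper end and at least $g(K-\delta)$ at the lower end. The two discounted exit probabilities are $\frac12+O(\delta)$, with sum $1-O(\delta^2)$. Therefore
\[
F(z)\geq g(K)-\tfrac k2\,g'(K)\,\delta+o(\delta).
\]
Hence $F>G$ and $\eta^*(z)<z$ for every $z$. The ceiling is always fixed during a draw-down, and never at a record.

From $(s,s)$, a barrier at $b<s$ earns at most $G(s)<F(s)$. A barrier at $b\geq s$ earns at most $E_{-\infty}(s,b)G(b)<E_{-\infty}(s,b)F(b)\leq F(s)$. So every barrier strategy is strictly suboptimal, and the second draw-down curve in Theorem \ref{t:ode} cannot be dispensed with.
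\end{rem}

\section*{References}
\begingroup\small\parindent0pt\parskip2pt

Albrecher, H. and Hipp, C. (2007). Lundberg's risk process with tax. \emph{Bl\"atter DGVFM} 28, 13--28.

Avram, F. and Goreac, D. (2019). A Pontryaghin maximum principle approach for the optimization of dividends/consumption of spectrally negative Markov processes, until a generalized draw-down time. \emph{Scand. Actuar. J.} 2019, 799--823.

Avram, F., Palmowski, Z. and Pistorius, M. (2007). On the optimal dividend problem for a spectrally negative L\'evy process. \emph{Ann. Appl. Probab.} 17, 156--180.

Avram, F., Palmowski, Z. and Pistorius, M. (2015). On Gerber--Shiu functions and optimal dividend distribution for a L\'evy risk process in the presence of a penalty function. \emph{Ann. Appl. Probab.} 25, 1868--1935.

Avram, F., Vu, N. L. and Zhou, X. (2017). On taxed spectrally negative L\'evy processes with draw-down stopping. \emph{Insurance Math. Econom.} 76, 69--74.

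Azcue, P. and Muler, N. (2005). Optimal reinsurance and dividend distribution policies in the Cram\'er--Lundberg model. \emph{Math. Finance} 15, 261--308.

Bertoin, J. (1996). \emph{L\'evy Processes}. Cambridge University Press.

Bodnariu, A., Engler, N. and Rodosthenous, N. (2026). Outrunning the Omega clock: a singular control problem for dividend optimisation with ruin and time-in-distress default. arXiv:2601.21705.

Chesney, M., Jeanblanc-Picqu\'e, M. and Yor, M. (1997). Brownian excursions and Parisian barrier options. \emph{Adv. Appl. Probab.} 29, 165--184.

Czarna, I. and Palmowski, Z. (2014). Dividend problem with Parisian delay for a spectrally negative L\'evy risk process. \emph{J. Optim. Theory Appl.} 161, 239--256.

Dassios, A. and Wu, S. (2009). Parisian ruin with exponential claims. Working paper, London School of Economics.

de Finetti, B. (1957). Su un'impostazione alternativa della teoria collettiva del rischio. \emph{Trans. XVth Int. Congress of Actuaries} 2, 433--443.

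Egami, M. and Oryu, T. (2015). An excursion-theoretic approach to regulator's bank reorganization problem. \emph{Oper. Res.} 63, 527--539.

Gerber, H. U. (1969). Entscheidungskriterien f\"ur den zusammengesetzten Poisson-Prozess. \emph{Mitt. Verein. Schweiz. Versicherungsmath.} 69, 185--228.

Gittins, J. C. (1979). Bandit processes and dynamic allocation indices. \emph{J. Roy. Statist. Soc. B} 41, 148--177.

Kuznetsov, A., Kyprianou, A. E. and Rivero, V. (2012). The theory of scale functions for spectrally negative L\'evy processes. In \emph{L\'evy Matters II}, Springer, 97--186.

Kyprianou, A. E. and Ott, C. (2014). A capped optimal stopping problem for the maximum process. \emph{Acta Appl. Math.} 129, 147--174.

Kyprianou, A. E., Rivero, V. and Song, R. (2010). Convexity and smoothness of scale functions and de Finetti's control problem. \emph{J. Theoret. Probab.} 23, 547--564.

Lehoczky, J. P. (1977). Formulas for stopped diffusion processes with stopping times based on the maximum. \emph{Ann. Probab.} 5, 601--607.

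Li, B., Vu, N. L. and Zhou, X. (2019). Exit problems for general draw-down times of spectrally negative L\'evy processes. \emph{J. Appl. Probab.} 56, 441--457.

Loeffen, R. (2008). On optimality of the barrier strategy in de Finetti's dividend problem for spectrally negative L\'evy processes. \emph{Ann. Appl. Probab.} 18, 1669--1680.

Loeffen, R., Czarna, I. and Palmowski, Z. (2013). Parisian ruin probability for spectrally negative L\'evy processes. \emph{Bernoulli} 19, 599--609.

Loeffen, R., Palmowski, Z. and Surya, B. (2018). Discounted penalty function at Parisian ruin for L\'evy insurance risk process. \emph{Insurance Math. Econom.} 83, 190--197.

Loeffen, R. and Renaud, J.-F. (2010). De Finetti's optimal dividends problem with an affine penalty function at ruin. \emph{Insurance Math. Econom.} 46, 98--108.

Mijatovi\'c, A. and Pistorius, M. (2012). On the drawdown of completely asymmetric L\'evy processes. \emph{Stochastic Process. Appl.} 122, 3812--3836.

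Peskir, G. (1998). Optimal stopping of the maximum process: the maximality principle. \emph{Ann. Probab.} 26, 1614--1640.

Pistorius, M. (2007). An excursion-theoretical approach to some boundary crossing problems and the Skorokhod embedding for reflected L\'evy processes. In \emph{S\'eminaire de Probabilit\'es XL}, Springer, 287--307.

Renaud, J.-F. (2019). De Finetti's control problem with Parisian ruin for spectrally negative L\'evy processes. \emph{Risks} 7, 73.

Wang, W. and Zhou, X. (2018). General drawdown-based de Finetti optimization for spectrally negative L\'evy risk processes. \emph{J. Appl. Probab.} 55, 513--542.

Wang, W. and Zhou, X. (2019). Draw-down Parisian ruin for spectrally negative L\'evy process. arXiv:1904.03286.

Xu, R., Li, B., Xu, X. and Palmowski, Z. (2026). Optimal dividends and voluntary liquidation under Omega-type regulatory termination. arXiv:2611.11196.

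\endgroup

\end{document}
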